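\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\uZ}{\underline{\Z}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{definition}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheoremstyle{pgstyle}{}{}{}{}{}{.}{ }{\textbf{\thmnumber{#2}}\thmnote{ (#3)}}
\theoremstyle{pgstyle}
\newtheorem{pg}[subsection]{}

\begin{document}
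\title[Brauer groups of weighted projective spaces and stacks]{Brauer groups of weighted projective spaces and stacks by descent from projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Shin's theorems on the cohomological Brauer groups of twisted weighted projective spaces and stacks, by an elementary reduction to the unweighted case.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{cohomological Brauer group} $\Br'(Z)$ of a scheme or algebraic stack $Z$ is the torsion subgroup of $\HH^2(Z,\G_m)$. Shin \cite{Shin} determined this group for the \'etale forms of weighted projective spaces and stacks over an arbitrary scheme. This note gives a simpler proof of his results.

Fix $n\ge1$ and positive integers $\rho=(\rho_0,\dots,\rho_n)$, and put $\lambda:=\lcm(\rho)$. Given a ring $A$, grade $R:=A[t_0,\dots,t_n]$ by $\deg t_i=\rho_i$. The \emph{weighted projective stack} and the \emph{weighted projective space} over $A$ are
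\[ \cP_A(\rho):=[(\Spec R\setminus V(t_0,\dots,t_n))/\G_m],\qquad \PP_A(\rho):=\Proj R. \]
The second is the coarse moduli space of the first \cite[\S2.1]{AH}. Over a general scheme, both are defined by base change from $\Z$.

\begin{theorem}[Shin]\label{thm-space}
Suppose that a morphism of schemes $f_X:X\to S$ is, \'etale locally on $S$, isomorphic to $\PP_S(\rho)\to S$. Then we have an exact sequence
\[ \Gamma(S,\uZ)\xrightarrow{\delta_X}\Br'(S)\xrightarrow{f_X^*}\Br'(X)\to0. \]
\end{theorem}

\begin{theorem}[Shin]\label{thm-stack}
Suppose that a morphism $f_\cX:\cX\to S$ from an algebraic stack to a scheme is, \'etale locally on $S$, isomorphic to $\cP_S(\rho)\to S$. Then Theorem \ref{thm-space} applies to the coarse moduli space $X$ of $\cX$, and the map $\pi:\cX\to X$ gives a commutative diagram with exact rows
\[\begin{CD}
\Gamma(S,\uZ) @>{\delta_\cX}>> \Br'(S) @>{f_\cX^*}>> \Br'(\cX) @>>> 0\\
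@A{\times\lambda}AA @| @AA{\pi^*}A\\
\Gamma(S,\uZ) @>{\delta_X}>> \Br'(S) @>{f_X^*}>> \Br'(X) @>>> 0.
\end{CD}\]
\end{theorem}

For $\rho=(1,\dots,1)$ this is Gabber's theorem on Brauer--Severi schemes \cite[Chapter II, Theorem 2]{Gabber}. As in \cite{Gabber} and \cite{Shin}, the Leray spectral sequence reduces the problem to a vanishing statement over a strictly henselian local ring $A$. Shin proves that statement first over a field. For the space he uses the toric results of DeMeyer, Ford and Miranda \cite{DFM}, a limit of dilations and a double complex; for the stack he uses purity for the Brauer group. He then passes to $A$ by an argument of Mathur, based on Tannaka duality and Artin approximation.

We work directly over $A$, and show that the classical maps $\PP^n_A\to\cP_A(\rho)\to\PP_A(\rho)$ induce injections
\begin{equation}\label{eq-chain}
\HH^2(\PP_A(\rho),\G_m)\hookrightarrow\HH^2(\cP_A(\rho),\G_m)\hookrightarrow\HH^2(\PP^n_A,\G_m).
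\end{equation}
The right-hand injection (Section \ref{sec-stack}) holds because the pushforward of a twisted line bundle splits into eigensheaves of rank one. The left-hand injection (Section \ref{sec-space}) is the Chinese remainder theorem. Neither argument depends on the characteristic or on any normalization of the weights. The last group in \eqref{eq-chain} has no torsion by Gabber's theorem; we include a one-paragraph proof of this too (Lemma \ref{lem-Pn}). No result of \cite{Shin} is used.

Several ingredients have precedents. The Picard groups, which we recover along the way, were computed by Al Amrani \cite{AlAmrani} and Noohi \cite{Noohi}. Meier \cite{Meier} and Achenjang \cite{Achenjang} study Brauer groups through the Leray spectral sequence of a coarse moduli map, and Brauer groups of root stacks are treated in \cite{Achenjang} and \cite[\S5]{LS}. Linearizing a line bundle by rigidifying it at a fixed point is a standard device. Our contribution is the reduction \eqref{eq-chain}.

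\section{Projective space}

\begin{pg}[Conventions]\label{conv}
Cohomology is \'etale for schemes and lisse-\'etale for stacks. The cohomology of $\G_m$ commutes with filtered limits of quasi-compact quasi-separated schemes along affine maps \cite[VII, \S5]{SGA4}. The same follows for our stacks from the simplicial scheme of a presentation. In particular, stalks of higher direct images of $\G_m$ are computed over strict henselizations.

A class in $\HH^2(Z,\G_m)$ is represented by a $\G_m$-gerbe $\cG\to Z$. An $\cO_\cG$-module is \emph{twisted} if the band $\G_m$ acts on it by scalar multiplication. The class is zero if and only if $\cG$ carries a twisted line bundle, and two twisted line bundles differ by a line bundle on $Z$, unique up to isomorphism (see \cite{Lieblich}).
\end{pg}

\begin{pg}\label{facts}
The next lemma uses three standard facts.
\begin{enumerate}
\item On a scheme with an ample line bundle, every class in $\Br'$ is represented by an Azumaya algebra, hence by a Brauer--Severi scheme (Gabber; see \cite{deJong}, \cite[\S4.2]{CTS}).
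\item For any field $k$, we have $\Br'(\PP^n_k)=\Br(k)$ \cite[\S6.1]{CTS}.
\item Let $A$ be noetherian and let $Q\to\PP^n_A$ be smooth and projective, with relative tangent bundle $T$. Its sections are parametrized by an open subscheme of the Hilbert scheme of $Q$ over $A$. This scheme is smooth over $A$ at a section $\sigma$ defined over a field $k$ if $\HH^1(\PP^n_k,\sigma^*T)=0$ \cite[\S\S4--5]{FGA}.
\end{enumerate}
\end{pg}

\begin{lemma}[Gabber]\label{lem-Pn}
If $A$ is a strictly henselian local ring, then $\Br'(\PP^n_A)=0$.
\end{lemma}

\begin{proof}
By a limit argument we may take $A$ noetherian. Let $k$ be its residue field. Represent a given class by a Brauer--Severi scheme $Q\to\PP^n_A$. Replacing the Azumaya algebra by a matrix algebra over it, we may assume that $Q$ has relative dimension at least $n$. It suffices to find a section of $Q$.

By \ref{facts}(2), $Q_k$ is the scheme of lines in a vector bundle $V$ of rank $>n$ on $\PP^n_k$. After tensoring with some $\cO(m)$, the bundle $V$ is globally generated and $\HH^1(V)=0$. Since $k$ is infinite, a general section of $V$ vanishes nowhere. It defines a section $\sigma$ of $Q_k$ with $\sigma^*T\simeq V/\cO$. We have $\HH^1(V/\cO)=0$ because $\HH^1(V)=\HH^2(\cO)=0$. By \ref{facts}(3) and Hensel's lemma, $\sigma$ lifts to a section of $Q$.
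\end{proof}

The principle here, that $\HH^2(\cO)=0$ allows trivializations to be lifted, is the one behind Mathur's argument in \cite{Shin}. We need it only for ordinary projective space.

\section{Weighted projective stacks}\label{sec-stack}

Let $A$ be a local ring and $\cP:=\cP_A(\rho)$. We write $\cO(\ell)$ for the line bundle on $\cP$ given by the graded module $R(\ell)$. Since $n\ge1$, we have $\HH^0(\cP,\cO(\ell))=R_\ell$ for all $\ell$, and this holds over any ring. In particular $\cP$ is connected and $\cO(1)$ has infinite order.

\begin{pg}[Extracting a root of one coordinate]\label{root}
Put $r:=\rho_0$ and $\cP':=\cP_A(1,\rho_1,\dots,\rho_n)$, with coordinates $x,t_1,\dots,t_n$. The graded inclusion $R\subset A[x,t_1,\dots,t_n]$ given by $t_0=x^r$ defines a finite locally free morphism $q:\cP'\to\cP$ of degree $r$, with
\begin{equation}\label{eq-push}
q^*\cO(1)=\cO(1),\qquad q_*\cO_{\cP'}=\bigoplus_{j=0}^{r-1}x^j\,\cO(-j).
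\end{equation}
Treating each coordinate in turn, we obtain a chain of such morphisms from $\PP^n_A=\cP_A(1,\dots,1)$ to $\cP$.
\end{pg}

\begin{lemma}\label{lem-pic}
The group $\Pic(\cP)$ is infinite cyclic, generated by $\cO(1)$.
\end{lemma}

\begin{proof}
This is well known for $\PP^n_A$, so by \ref{root} we may assume it for $\cP'$. Let $M$ be a line bundle on $\cP$. After tensoring with some $\cO(\ell)$, we may assume that $q^*M$ is trivial. By \eqref{eq-push},
\[ A\simeq\HH^0(\cP',q^*M)=\bigoplus_{j=0}^{r-1}x^j\,\HH^0(\cP,M(-j)). \]
As $A$ is local, only one summand is nonzero. Thus $q^*M$ is trivialized by $x^js$ for some $j$ and some section $s$ of $M(-j)$. Then $s$ vanishes nowhere, so $M\simeq\cO(j)$.
\end{proof}

\begin{lemma}\label{lem-root}
If $A$ is strictly henselian, then $q^*:\HH^2(\cP,\G_m)\to\HH^2(\cP',\G_m)$ is injective. Consequently $\HH^2(\cP,\G_m)$ injects into $\HH^2(\PP^n_A,\G_m)$, and $\Br'(\cP)=0$.
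\end{lemma}

\begin{proof}
Let $\cG\to\cP$ be a $\G_m$-gerbe such that $\cG':=\cG\times_\cP\cP'$ has a twisted line bundle $L$. By \eqref{eq-push} we may view $L$ as a pair $(E,x)$, where $E$ is its pushforward to $\cG$, a twisted vector bundle of rank $r$, and $x:E(-1)\to E$ satisfies $x^r=t_0$. We will make $\mu_r$ act on $E$.

Let $B$ be a finite local $A$-algebra. For $g\in\mu_r(B)$, the pair $(E_B,gx)$ is another twisted line bundle $L^g$ on $\cG'_B$. By Lemma \ref{lem-pic}, $L^g\simeq L_B(d(g))$ for a unique integer $d(g)$. Replacing $x$ by $hx$ on both sides gives $L^{gh}\simeq L^h(d(g))$, so $d:\mu_r(B)\to\Z$ is a homomorphism. It is therefore zero, and $L_B\simeq L^g$. In other words, there is an automorphism $\varphi_g$ of $E_B$ with
\begin{equation}\label{eq-semi}
\varphi_g\circ x=g\,x\circ\varphi_g,
\end{equation}
and it is unique up to $\Gamma(\cG'_B,\cO)^\times=B^\times$.

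We now fix the scalar. Since $A$ is strictly henselian, the $A$-point $(0,1,0,\dots,0)$ of $\cP$ lifts to a point $z\in\cG(A)$. The module $z^*E$ is free of rank one over $A[x]/(x^r)$, so $\Lambda:=z^*E/xz^*E$ is free of rank one over $A$. By \eqref{eq-semi}, $\varphi_g$ acts on $\Lambda_B$, and exactly one choice of $\varphi_g$ acts as the identity. By uniqueness, these normalized automorphisms commute with change of $B$ and satisfy $\varphi_{gh}=\varphi_g\varphi_h$. The coordinate rings of $\mu_{r,A}$ and $\mu_{r,A}^2$ are finite products of finite local $A$-algebras, so the $\varphi_g$ define an action of the group scheme $\mu_r$ on $E$.

This action is a decomposition $E=\bigoplus_{j\in\Z/r}E_j$ into twisted vector bundles, whose ranks are constant because $\cP$ is connected. By \eqref{eq-semi}, $x$ maps $E_j(-1)$ to $E_{j+1}$. Where $t_0\ne0$ the map $x$ is an isomorphism, so all the $E_j$ have the same rank, which must be $1$. Thus $E_0$ is a twisted line bundle and $\cG$ is trivial.

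The remaining assertions follow from \ref{root} and Lemma \ref{lem-Pn}.
\end{proof}

\section{Weighted projective spaces}\label{sec-space}

We keep the local ring $A$, and write $\pi:\cP\to P:=\PP_A(\rho)$ for the coarse moduli map. On $D_+(t_i)$ the sheaf $\cO_P(\lambda)$ has basis $t_i^{\lambda/\rho_i}$. Hence it is an ample line bundle, and its pullback to $\cP$ is $\cO(\lambda)$.

\begin{pg}
Set $F:=\RR^1\pi_*\G_m$. Since $\pi_*\G_m=\G_m$, there is an exact sequence
\begin{equation}\label{eq-five}
0\to\Pic(P)\to\Pic(\cP)\to\HH^0(P,F)\to\HH^2(P,\G_m)\xrightarrow{\pi^*}\HH^2(\cP,\G_m).
\end{equation}
For nonempty $I\subset\{0,\dots,n\}$, put $d_I:=\gcd(\rho_i:i\in I)$, and let $P_I\subset P$ be the locus where the nonvanishing coordinates are exactly those indexed by $I$. The scheme $P_I=\Spec A[t_i^{\pm1}:i\in I]_0$ is a split torus over $A$, hence connected. It is dense in $\Proj A[t_i:i\in I]$, so its closure contains $P_{\{i\}}$ for every $i\in I$.
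\end{pg}

\begin{lemma}\label{lem-stalk}
The stalk of $F$ at a geometric point $y$ of $P_I$ is cyclic of order $d_I$, generated by $\cO(1)$.
\end{lemma}

\begin{proof}
Choose $i\in I$ and put $C:=R[t_i^{-1}]\otimes_{R[t_i^{-1}]_0}\cO_{P,y}^{\mathrm{sh}}$. This is a graded ring with $C_0$ local, and $F_y$ is the group of isomorphism classes of invertible graded $C$-modules. Given such a module $M$, write $1=\sum_\nu u_\nu(m_\nu)$, where $m_\nu\in M$ and $u_\nu\in M^\vee$ are homogeneous of opposite degrees. Some term is a unit of $C_0$, and the corresponding $m_\nu$ is a basis of $M$. Hence $M\simeq C(a)$ for some $a$.

Now $C(a)\simeq C$ if and only if $C$ has a homogeneous unit of degree $a$. The $t_j$ with $j\in I$ are units, so every multiple of $d_I$ occurs. No other degree occurs, because $C/(t_j:j\notin I)$ is a nonzero ring concentrated in degrees divisible by $d_I$.
\end{proof}

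\begin{lemma}\label{lem-crt}
The map $\Z=\Pic(\cP)\to\HH^0(P,F)$ is surjective with kernel $\lambda\Z$. Consequently $\Pic(P)$ is freely generated by $\cO_P(\lambda)$, and $\pi^*$ is injective on $\HH^2(P,\G_m)$. If $A$ is strictly henselian, then $\Br'(P)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-stalk}, the kernel is $\bigcap_Id_I\Z=\lambda\Z$, and $\uZ\to F$ is a surjection of sheaves. Let $s\in\HH^0(P,F)$. It is \'etale locally the image of an integer, hence also Zariski locally, since \'etale maps are open. Its germs along the connected set $P_I$ therefore have a constant value $a_I\in\Z/d_I$. Write $a_i:=a_{\{i\}}\in\Z/\rho_i$. For $i\in I$, every neighborhood of a point of $P_{\{i\}}$ meets $P_I$, so
\[ a_I\equiv a_i\pmod{d_I}. \]
Taking $I=\{i,j\}$ shows that $a_i\equiv a_j\pmod{\gcd(\rho_i,\rho_j)}$. By the Chinese remainder theorem for moduli that need not be coprime, there is an integer $a$ with $a\equiv a_i\pmod{\rho_i}$ for all $i$. Then $a\equiv a_I\pmod{d_I}$ for all $I$, so $s$ is the image of $a$.

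The remaining assertions follow from \eqref{eq-five} and Lemma \ref{lem-root}.
\end{proof}

\section{Over a general base scheme}

\begin{pg}\label{setup}
Let $S$ be a scheme and let $f:Z\to S$ be an \'etale form of either $\PP_S(\rho)$ or $\cP_S(\rho)$. In the first case we allow $Z$ to be an algebraic space. We have $f_*\G_m=\G_m$. By Lemmas \ref{lem-pic} and \ref{lem-crt}, the sheaf $\RR^1f_*\G_m$ is \'etale locally isomorphic to $\uZ$, with generator $\cO(\lambda)$ for the space and $\cO(1)$ for the stack. This generator is distinguished from its inverse by having a positive power with nonzero sections on the geometric fibers. The local isomorphisms therefore glue to an identification $\RR^1f_*\G_m=\uZ$, and the Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq-leray}
\Pic(Z)\to\Gamma(S,\uZ)\xrightarrow{\delta_Z}\HH^2(S,\G_m)\xrightarrow{f^*}K\to\HH^1(S,\uZ),
\end{equation}
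where $K$ is the kernel of $\HH^2(Z,\G_m)\to\HH^0(S,\RR^2f_*\G_m)$.
\end{pg}

\begin{lemma}\label{lem-N}
There is a line bundle $N$ on $Z$ whose class in $\Gamma(S,\uZ)$ is a constant $c>0$. Moreover $c\,\delta_Z=0$.
\end{lemma}

\begin{proof}
\'Etale locally on $S$ we have the line bundle $L=\cO(\lambda)$, and $f_*L$ is free of rank $h\ge1$, the number of monomials of degree $\lambda$. On overlaps, two such bundles are isomorphic locally on $S$, by an isomorphism that is unique up to a unit on the base. These units act trivially on $L^{\otimes h}\otimes f^*(\det f_*L)^{-1}$, so the latter bundles glue to the required $N$. For any locally constant function $s:S\to\Z$, the line bundle $N^{\otimes s}$ has class $cs$. Hence $\delta_Z(cs)=0$.
\end{proof}

\begin{pg}[Proof of Theorem \ref{thm-space}]\label{pf-space}
We prove for every $Z$ as in \ref{setup} that
\[ \Gamma(S,\uZ)\xrightarrow{\delta_Z}\Br'(S)\xrightarrow{f^*}\Br'(Z)\to0 \]
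is exact. By Lemma \ref{lem-N}, $\delta_Z$ takes values in $\Br'(S)$, and exactness in the middle follows from \eqref{eq-leray}.

Let $\alpha\in\Br'(Z)$. By Lemmas \ref{lem-root} and \ref{lem-crt}, it vanishes over every strict henselization of $S$, so $\alpha\in K$. The group $\HH^1(S,\uZ)$ is torsion-free, since $\Gamma(S,\uZ)\to\Gamma(S,\underline{\Z/m})$ is surjective for all $m\ge1$. Hence $\alpha=f^*\beta$ for some $\beta\in\HH^2(S,\G_m)$. If $m\alpha=0$, then $m\beta$ lies in the image of $\delta_Z$, so $cm\beta=0$. Thus $\beta\in\Br'(S)$. \qed
\end{pg}

\begin{pg}[Proof of Theorem \ref{thm-stack}]
The stack $\cX$ has finite inertia, so its coarse moduli space $X$ exists and commutes with flat base change (Keel--Mori; see \cite[\S6]{Rydh}). Thus $X$ is an algebraic space that is an \'etale form of $\PP_S(\rho)$. The bundle $N$ of Lemma \ref{lem-N} is relatively ample \'etale locally on $S$, so $X\simeq\Proj_S\bigoplus_{m\ge0}f_{X*}N^{\otimes m}$ is a scheme.

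Both rows of the diagram are exact by \ref{pf-space}, and $f_\cX^*=\pi^*f_X^*$. Finally, $\pi$ induces a morphism of Leray spectral sequences. It is the identity on $\RR^0=\G_m$, and it is multiplication by $\lambda$ on $\RR^1=\uZ$ because $\pi^*\cO(\lambda)=\cO(1)^{\otimes\lambda}$ locally on $S$. Therefore $\delta_X(s)=\delta_\cX(\lambda s)$ for all $s\in\Gamma(S,\uZ)$. \qed
\end{pg}

\end{document}
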